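\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the upper bound for arithmetic degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant rational self-map of a smooth projective variety over $\Qb$, with first dynamical degree $\delta_f$. Matsuzawa proved that $h_X^+(f^n(P))\le C(\delta_f+\epsilon)^nh_X^+(P)$, uniformly in $n$ and in the point $P$. We give a one-page proof of this theorem. It rests on the openness of the ample cone, and the height of $f^n(P)$ is estimated by the triangle inequality alone. A second elementary argument, using a linear projection, recovers Xie's extension of the theorem to singular varieties.
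\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a smooth projective variety of dimension $d\ge1$ over $\Qb$. Two growth rates are attached to its iterates. The dynamical degree records how fast divisor classes grow under pull-back, and the arithmetic degree records how fast heights grow along an orbit. Kawaguchi and Silverman \cite{ks} conjectured that the two agree when the orbit is Zariski dense. Matsuzawa \cite{m} proved that the second never exceeds the first, with a bound that is uniform in the starting point. The purpose of this paper is to give a short proof of his theorem.

We begin with the definitions. Throughout, we fix an embedding $X\subset\PP^N$. We write $H$ for a hyperplane section of $X$, and $h\ge0$ for the absolute logarithmic Weil height on any projective space.

\medskip
\noindent{\bf The first dynamical degree}
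\smallskip

Let $N^1(X)_{\mathbb R}$ be the finite dimensional space of $\mathbb R$-divisors modulo numerical equivalence. Let $Y$ be the normalization of the graph of $f$, with projections $p,q\colon Y\to X$, so that $q=f\circ p$. The formula $f^*D=p_*q^*D$ defines a pull-back on divisors and on $N^1(X)_{\mathbb R}$. Any resolution of indeterminacy in place of $Y$ gives the same result. Outside the indeterminacy locus $I_f$, which has codimension at least two, $f^*D$ is the usual pull-back by a morphism.

\begin{Def}\label{def:delta}
Writing $\rho$ for the spectral radius on $N^1(X)_{\mathbb R}$, the first dynamical degree of $f$ is
\[
\delta_f=\lim_{n\to\infty}\rho\bigl((f^n)^*\bigr)^{1/n}\ \ge1.
\]
\end{Def}

It is well known that one may equally use an operator norm or an intersection number:
\begin{equation}\label{eq:delta}
\delta_f=\lim_{n\to\infty}\|(f^n)^*\|^{1/n}=\lim_{n\to\infty}\bigl((f^n)^*H\cdot H^{d-1}\bigr)^{1/n};
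\end{equation}
see \cite{dang,guedj,tru}. Like \cite{m}, we use the first of these formulas. For completeness, Appendix \ref{app} derives the part of it that we need from Definition \ref{def:delta}.

\medskip
\noindent{\bf The arithmetic degree}
\smallskip

Let $h_X$ be a height function attached to an ample divisor on $X$, and put $h_X^+=\max\{h_X,1\}$. Let $X_f(\Qb)$ be the set of $P\in X(\Qb)$ such that none of $P,f(P),f(f(P)),\dots$ lies in $I_f$. This set is mapped into itself by $f$. At its points each rational map $f^n$ is defined, and its value is obtained by applying $f$ repeatedly.

\begin{Def}
The upper arithmetic degree of $P\in X_f(\Qb)$ is
\[
\overline\alpha_f(P)=\limsup_{n\to\infty}h_X^+(f^n(P))^{1/n}.
\]
\end{Def}

Here is the theorem to be proved.

\begin{Thm}[Matsuzawa {\cite[Theorem 1.4]{m}}]\label{main}
Given $\epsilon>0$, there is a constant $C>0$ such that every $P\in X_f(\Qb)$ and every $n\ge0$ satisfy
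\[
h_X^+(f^n(P))\le C(\delta_f+\epsilon)^nh_X^+(P).
\]
Consequently $\overline\alpha_f(P)\le\delta_f$.
\end{Thm}

The idea is that $(\delta_f+\epsilon)^kH-(f^k)^*H$ is ample for a suitable $k$. This gives a linear inequality between $h\circ f^k$ and $h$, with bounded error, at \emph{every} point where $f^k$ is defined. Such an inequality can be iterated directly.

\begin{Rem}[Earlier proofs]
The case $X=\PP^N$ is essentially due to Silverman \cite{s}. The general statement was formulated in \cite{ks}, with a proof that has a gap (see \cite[Remark 1.5]{m}).

Matsuzawa's proof resolves the indeterminacy of an iterate, applies the negativity lemma, and expands divisors in bases of $N^1$ of $X$ and of the resolution. The expansions leave numerically trivial divisors. Their heights are $O\bigl((h_X^+)^{1/2}\bigr)$ by the theory of heights on abelian varieties, and this leads to a nonlinear recursion.

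Jia, Shibata, Xie and Zhang \cite[Proposition 3.11]{jsxz} proved $\overline\alpha_f(P)\le\delta_f$ on singular varieties, and Xie \cite[Theorem 6.1]{xie} obtained the uniform bound there. Both arguments use a weak form of the dynamical Mordell--Lang conjecture. Another approach goes through arithmetic intersection theory \cite{song,ls}. With the arithmetic Hodge index theorem, Hu and Song \cite{hu-song} recently replaced $(\delta_f+\epsilon)^n$ by $\delta_f^n$ times a power of $n$.

The proof below needs none of these tools. It does not give the refinement of Hu and Song.
\end{Rem}

\begin{Rem}[Origin of the ingredients]
Working with one large iterate and dividing $n$ by $k$ is the strategy of \cite{s,ks,m}. Our height estimate, Proposition \ref{key}, is proved from scratch, but it also follows from the known inequality $h\circ g\le h_{g^*H}+O(1)$ of \cite[Proposition 21]{ks}. With an unspecified constant in place of $a$, it occurs in the proof of \cite[Lemma 3.3]{m}, where it takes care of the remainder of $n$ modulo $k$. What we add is the observation that, once the constant is read off from the ample cone, this estimate proves the whole theorem.
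\end{Rem}

When $X$ is singular, $f^*H$ need not be $\mathbb Q$-Cartier. One can still define
\[
\deg_Hf=\bigl(q^*H\cdot(p^*H)^{d-1}\bigr)\qquad\text{and}\qquad\delta_f=\lim_{n\to\infty}(\deg_Hf^n)^{1/n}\ge1.
\]
The limit exists \cite{dang,tru}, and by \eqref{eq:delta} it agrees with Definition \ref{def:delta} for smooth $X$. We show that the familiar height inequality for rational self-maps of $\PP^N$ remains true in this setting.

\begin{Thm}\label{main2}
Let $X\subset\PP^N$ be any projective variety of positive dimension over $\Qb$, and let $g\colon X\dashrightarrow X$ be a dominant rational map. Then
\[
h(g(P))\le(\deg_Hg)\,h(P)+O(1)\qquad\text{on }X\setminus I_g.
\]
\end{Thm}

This gives at once the extension of Theorem \ref{main} to singular varieties, which is due to Xie \cite{xie}.

Theorem \ref{main} is proved in \S\ref{sec:smooth}. Theorem \ref{main2} is proved in \S\ref{sec:sing}, and is not used in \S\ref{sec:smooth}.

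\begin{Rem}[Heights]\label{heights}
We use two standard facts.
\begin{enumerate}
\item If $F_0,\dots,F_r$ are forms of the same degree $e$ on $\PP^N$, then
\[
h(F_0(P):\dots:F_r(P))\le e\,h(P)+O(1)
\]
at all points $P$ where some $F_i$ does not vanish. This is the triangle inequality \cite[Theorem B.2.5(a)]{hs}.
\item For $b\ge1$, the ratio $h_X^+/(h+b)$ lies between two positive constants on $X(\Qb)$. Indeed, a large multiple of one ample divisor minus another is ample, and ample heights are bounded below \cite[Theorem B.3.2]{hs}.
\end{enumerate}
The second fact serves only to state Theorem \ref{main} for an arbitrary $h_X$.
\end{Rem}

\noindent{\bf Notation.} Varieties are irreducible and reduced, and points are $\Qb$-points. The coordinates of $\PP^N$ are $x_0,\dots,x_N$. A form is a homogeneous polynomial, possibly zero. A term $O(1)$ may depend on the map under consideration, but not on the point.

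\section{Smooth case}\label{sec:smooth}

In this section $X$ is smooth. Recall that ampleness depends only on the numerical class, and that the ample classes form an open cone in $N^1(X)_{\mathbb R}$ \cite[\S\S1.2--1.4]{laz}. Theorem \ref{main} will follow from the next statement.

\begin{Prop}\label{key}
Let $g\colon X\dashrightarrow X$ be a dominant rational map, and let $a>0$ be a real number such that $aH-g^*H$ is ample. Then
\[
h(g(P))\le a\,h(P)+O(1)\qquad\text{on }X\setminus I_g.
\]
\end{Prop}

\begin{proof}[Proof of Proposition \ref{key} $\Longrightarrow$ Theorem \ref{main}]
Put $\lambda=\delta_f+\epsilon>1$. By \eqref{eq:delta}, or by Lemma \ref{lem:small}, the class $\lambda^{-k}(f^k)^*H$ is as close to $0$ as we wish for suitable $k\ge1$. So we can fix $k$ such that $H-\lambda^{-k}(f^k)^*H$ is ample. Likewise we can fix $a\geq 1$ such that $H-a^{-1}f^*H$ is ample. Proposition \ref{key}, applied to $f^k$ and to $f$, gives a constant $c\ge0$ with
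\begin{equation}\label{eq:step}
h\circ f^k\le\lambda^kh+c,\qquad h\circ f\le ah+c\qquad\text{on }X_f(\Qb).
\end{equation}
Choose $b\ge1$ with $b+c\le\lambda^kb$, and set $\tilde h=h+b$ and $A=a+c$. Then
\[
\tilde h\circ f^k\le\lambda^k\tilde h,\qquad \tilde h\circ f\le A\tilde h\qquad\text{on }X_f(\Qb).
\]
Writing $n=jk+r$ with $0\le r<k$, we obtain
\[
\tilde h(f^n(P))\le A^r\lambda^{jk}\,\tilde h(P)\le A^k\lambda^n\,\tilde h(P)
\]
for all $P\in X_f(\Qb)$. By Remark \ref{heights}(2), this is the required bound. Taking $n$-th roots gives $\overline\alpha_f(P)\le\delta_f+\epsilon$ for every $\epsilon>0$, so $\overline\alpha_f(P)\le\delta_f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Since $h\ge0$ and the ample cone is open, we may decrease $a$ slightly and assume that it is rational. Take a positive integer $m$ so large and divisible that $ma$ is an integer, that $maH-mg^*H$ is base point free, and that every section of $\OO_X(ma)$ is the restriction of a form of degree $ma$ (Serre vanishing). Let $t_0,\dots,t_r$ be sections of $\OO_X(maH-mg^*H)$ with no common zero.

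On $X\setminus I_g$, the pull-backs $s_i=g^*x_i$ are sections of $\OO_X(g^*H)$ with no common zero, and $g=(s_0:\dots:s_N)$. They extend to sections on $X$, because $X$ is smooth and $I_g$ has codimension at least two. Hence $s_i^mt_j$ is a section of $\OO_X(ma)$, and is the restriction of a form $F_{ij}$ of degree $ma$.

Given $P\in X\setminus I_g$, pick $j$ with $t_j(P)\ne0$. Then
\[
(s_0(P)^m:\dots:s_N(P)^m)=(F_{0j}(P):\dots:F_{Nj}(P)).
\]
The left side has height $m\,h(g(P))$. By Remark \ref{heights}(1), the right side has height at most $ma\,h(P)+O(1)$, and one constant serves for the finitely many $j$. Dividing by $m$ finishes the proof.
\end{proof}

\section{Singular case}\label{sec:sing}

Now let $X\subset\PP^N$ be an arbitrary projective variety of dimension $d\ge1$. We show that the coordinates of $g(P)$ are roots of polynomials whose coefficients are forms of degree $\deg_Hg$ in $P$.

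Silverman \cite[\S2]{s0} bounds heights through such polynomials, with unspecified constants and on an unspecified open set. To control the degree and to reach every point of $X\setminus I_g$, we choose a linear projection adapted to the point. This is the classical device for cutting out a variety by equations of bounded degree; see \cite{mum}.

We use the following property of push-forward \cite[Proposition 1.4]{ful}. If $\psi\colon Y\to W$ is a proper surjective morphism between varieties of the same dimension, and $\varphi\ne0$ is a rational function on $Y$, then
\begin{equation}\label{eq:norm}
\psi_*\dv(\varphi)=\dv(\operatorname{Norm}\varphi),
\end{equation}
where the norm is taken from $\Qb(Y)$ to $\Qb(W)$.

\begin{proof}[Proof of Theorem \ref{main2}]
Put $e=\deg_Hg$. As $X\setminus I_g$ is quasi-compact, it suffices to prove the inequality on a Zariski neighborhood of a given point $P_0\notin I_g$. We may assume that $x_0(g(P_0))\ne0$.

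Let $p,q\colon Y\to X$ be the projections from the normalized graph of $g$. Put $\varphi_i=(x_i/x_0)\circ g$, and let $D$ be the effective divisor on $Y$ cut out by $q^*x_0$. Viewed on $Y$, each $\varphi_i$ has poles bounded by $D$. The closed set $Z=p(\operatorname{Supp}D)$ has dimension less than $d$ and does not contain $P_0$.

\smallskip
{\bf The choice of a projection.}
A general hyperplane through $P_0$ does not contain a given irreducible closed set other than $\{P_0\}$. Cutting $d$ times, we find linear forms $\ell_1,\dots,\ell_d$ vanishing at $P_0$ whose common zeros on $X$ form a finite set disjoint from $Z$. Let $\ell_0$ be a linear form with no zero in this finite set. Then
\[
\pi=(\ell_0:\dots:\ell_d)\colon X\longrightarrow\PP^d
\]
is a finite surjective morphism, and $\pi(P_0)=(1:0:\dots:0)\notin\pi(Z)$.

Put $\psi=\pi\circ p$. The effective divisor $\psi_*D$ is supported in $\pi(Z)$. By the projection formula its degree is $(D\cdot(p^*H)^{d-1})=e$. So it is the divisor of a form $F$ of degree $e$ with $F(\pi(P_0))\ne0$.

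\smallskip
{\bf Equations for the coordinates.}
Let
\[
\chi_i(T)=T^m+a_{i1}T^{m-1}+\dots+a_{im}
\]
be the characteristic polynomial of $\varphi_i$ for the finite extension $\Qb(X)/\Qb(\PP^d)$. For a constant $t\in\Qb$ we have $\chi_i(t)=\operatorname{Norm}(t-\varphi_i)$. By \eqref{eq:norm}, this function is zero or has divisor at least $-\psi_*D$. In either case $F\chi_i(t)$ is a form of degree $e$. Interpolating at $m+1$ values of $t$, we see that $a_{ij}=F_{ij}/F$ for forms $F_{ij}$ of degree $e$.

\smallskip
{\bf The height estimate.}
Consider the neighborhood of $P_0$ in $X\setminus I_g$ on which $x_0(g(P))\ne0$ and $F(\pi(P))\ne0$. For $P$ in this set, $\varphi_i(P)$ is a root of the monic polynomial with coefficients $a_{ij}(\pi(P))$. Cauchy's bound for roots gives, for every absolute value $|\cdot|_v$,
\[
\max_i\{1,|\varphi_i(P)|_v\}\le c_v\max_{i,j}\{1,|a_{ij}(\pi(P))|_v\},
\]
where $c_v=2$ if $v$ is archimedean and $c_v=1$ otherwise. Taking logarithms and summing over the places with the usual weights, we get
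\[
h(g(P))\le h\bigl(F(\pi(P)):F_{11}(\pi(P)):\dots:F_{Nm}(\pi(P))\bigr)+\log2.
\]
Now $F(\ell_0,\dots,\ell_d)$ and the $F_{ij}(\ell_0,\dots,\ell_d)$ are forms of degree $e$ on $\PP^N$. By Remark \ref{heights}(1), the right side is at most $e\,h(P)+O(1)$.
\end{proof}

\begin{Cor}[Xie \cite{xie}]
Theorem \ref{main} holds for every projective variety $X$ of positive dimension over $\Qb$.
\end{Cor}

\begin{proof}
Put $\lambda=\delta_f+\epsilon$ and fix $k\ge1$ with $\deg_Hf^k\le\lambda^k$. Theorem \ref{main2}, applied to $f^k$ and to $f$, gives \eqref{eq:step}. The argument following \eqref{eq:step} does not use smoothness.
\end{proof}

\begin{Rem}[Other ground fields]
This section uses neither resolution of singularities nor separability of $\pi$. It therefore applies as written over the algebraic closure of the function field of a curve, in any characteristic.
\end{Rem}

\appendix
\section{A lemma on the dynamical degree}\label{app}

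The lemma below is immediate from \eqref{eq:delta}. We include the standard argument for readers who start from the spectral radius; compare \cite[Proposition 1.2]{guedj} and \cite{ks}.

Let $X$ be smooth. Write $\alpha\le\beta$ if $\beta-\alpha$ is pseudo-effective, that is, lies in the closed cone of $N^1(X)_{\mathbb R}$ generated by effective divisors. A nonzero pseudo-effective class $\alpha$ satisfies $(\alpha\cdot H^{d-1})>0$; see \cite[Lemma 20 of the arXiv version]{ks}, the case $d=1$ being trivial. By compactness of the unit sphere, there is then a constant $\kappa>0$ such that
\begin{equation}\label{eq:cone}
\|\alpha\|\le\kappa\,(\alpha\cdot H^{d-1})\qquad\text{for all }\alpha\ge0.
\end{equation}

\begin{Lem}\label{lem:small}
Let $\lambda>\delta_f$, with $\delta_f$ as in Definition \ref{def:delta}. Then there is $l\ge1$ such that $\lambda^{-ln}(f^{ln})^*H\to0$ in $N^1(X)_{\mathbb R}$ as $n\to\infty$.
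\end{Lem}

\begin{proof}
Choose $l$ so that $g=f^l$ satisfies $\rho(g^*)<\lambda^l$. Then $\lambda^{-ln}(g^*)^nH\to0$. By \eqref{eq:cone}, it is enough to show that
\[
0\le(g^n)^*H\le(g^*)^nH\qquad\text{for all }n\ge1.
\]
Pull-back by a dominant rational map preserves effective divisors. This gives the first inequality, and reduces the second, by induction, to $(g^{n+1})^*H\le g^*(g^n)^*H$.

Let $V$ be the dense open set of points $P\notin I_g$ with $g(P)\notin I_{g^n}$. Only finitely many prime divisors lie in $X\setminus V$, and $g^{n+1}$ is defined at their generic points. Choose the hyperplane section $H$ to avoid the images of these generic points. Then every component of $(g^{n+1})^*H$ meets $V$. On $V$, this divisor coincides with the effective divisor $g^*(g^n)^*H$. Hence $g^*(g^n)^*H-(g^{n+1})^*H$ is effective.
\end{proof}

\end{document}
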